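\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[scale={0.74,0.78}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bfX}{\mathbf X}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
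\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The filtering equation with predictable jumps]
{A short proof of the filtering equation for a path-dependent
pure jump signal with predictable jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short derivation of the filtering equation for the model of Bandini,
Calvia and Colaneri, in which a non-Markovian pure jump signal is observed
through a jump-diffusion and both may jump at predictable times. Each predictable
jump time of the driving measures is counted as an observation, even if the
observed jump is zero. The jump coefficient of the filter can then be read off
from the definition of the optional projection. The argument also shows that the
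published equation lacks one term. We prove the complete equation under the
original hypotheses and determine exactly when that term vanishes.
\end{abstract}
\maketitle

\noindent\textbf{AMS 2020:} 60G35, 60G57, 60J76.

\section{Introduction}\label{sec:intro}
This paper concerns the conditional law of the path of a pure jump process $X$,
given the past of a jump-diffusion $Y$ whose coefficients depend on that path.
An explicit equation for this law is the main result of Bandini, Calvia and
Colaneri \cite[Theorem~6.1]{BCC}. Our purpose is to derive the equation by a
simpler argument, which rests on two observations.
\begin{itemize}
\item At a predictable time when $Y$ might jump, seeing no jump is an outcome
like any other. If it is recorded with the mark $0$, every atom in time of the
compensator has mass one, and predictable jumps need no separate calculus.
\item At a recorded time the filter is a predictable function of the mark.
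One expectation identifies this function, with no product formula.
\end{itemize}

\subsection{Motivation and earlier work}
The innovations method, in the form given by Fujisaki, Kallianpur and Kunita
\cite{FKK}, represents the martingale part of the filter by stochastic integrals.
Each integrand is then found by multiplying by a test process and comparing two
decompositions of the product. For discontinuous observations see Grigelionis
\cite{Gri}, Br\'emaud \cite{Bre}, and Ceci and Colaneri \cite{CC}. The proof in
\cite{BCC} is of this kind, and most of its length goes into the product with a
discontinuous test process.

Filtering formulas for abstract semimartingale signals are given by Hadjiev
\cite{Had}, for point process observations, and by Liptser and Shiryaev
\cite[Chapter~4, \S10]{LS}. In the general theory the jump integrand of a
martingale is a conditional expectation under a Dol\'eans measure, plus a
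correction divided by $1-a_t$, where $a_t$ is the mass of the compensator at time
$t$; see \cite[Theorem~III.4.20]{JS}. Our identification of the jump coefficient
is an elementary form of that conditioning. Placing the missing mass $1-a_t$ at
the origin, a familiar device in the study of semimartingale characteristics,
spares us both the general theorem and the correction.

The closest recent work is by Schmidt and Tambe-Ndonfack \cite{ST}. Their
observation has no Brownian part and moves only at finitely many predictable
times. They too use a measure with an atom at each scheduled time, and they
interpret the jump coefficient as a conditional expectation given the observed jump.

\subsection{Main results and plan of the paper}
The formula of \cite[Theorem~6.1]{BCC} cannot be proved exactly as printed:
Example~\ref{ex:counter} satisfies all its hypotheses and violates it. The formula
omits the update caused by the absence of a jump at a predictable time.
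Theorem~\ref{th:main} gives the complete equation under the same hypotheses.
Corollary~\ref{cor:BCC} writes it as the printed equation plus one explicit term,
with a necessary and sufficient condition for that term to vanish. We therefore
obtain the printed statement in every case in which it is true.

The proof consists of one lemma, which only applies the definition of a
compensator, and three short steps. It uses one integration by parts, against a
continuous process. It invokes no result of \cite{BCC} and no general filtering
formula. It needs neither a bijection between paths and histories nor the
compensator of the history process.

Sections~\ref{sec:model} and~\ref{sec:filter} recall the model and the filter.
Section~\ref{sec:eq} contains the theorem and its proof, and Section~\ref{sec:ex}
the counterexample. The Appendix, which the main proof does not use, shows that
the martingale representation hypothesis of \cite{BCC} can be dropped.

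\subsection{Notation}
We fix an arbitrary horizon $T>0$. We write $\int_0^t$ for $\int_{(0,t]}$ and
$\|f\|$ for the supremum norm. For a random measure $\theta$ and a random field
$C$ we put $C*\theta_t\coloneqq\int_0^t\int C_s(y)\,\theta(\dd s\,\dd y)$; if the
time index is omitted inside an expectation, it is $T$. The Skorokhod space of
$E$-valued paths is $\cD_E$. The paths of $X$ stopped at $t$ and just before $t$
are $X_{t\wedge\cdot}$ and $X_{t^-\wedge\cdot}$.

\section{The model}\label{sec:model}

\subsection{Preliminaries}
Let $(\Omega,\cF,\bbF,\bbP)$ satisfy the usual conditions, and let
$\bbY=(\cY_t)_{t\ge0}$ be the completed right-continuous filtration generated by
the observation $Y$ introduced below. \emph{Unless stated otherwise, the words
adapted, optional, predictable and martingale refer to $\bbY$ and $\bbP$.} Besides
elementary stochastic calculus we use the following textbook facts.
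\begin{enumerate}[(F1)]
\item If $\Lambda$ is an adapted (resp.\ predictable) process of finite variation
and $\bbE\int_0^T|\xi_s|\,|\dd\Lambda_s|<\infty$, then
$\bbE\int_0^T\xi_s\,\dd\Lambda_s$ is unchanged when $\xi$ is replaced by its
optional (resp.\ predictable) projection \cite[VI.57]{DM}.
\item An integrable predictable random measure $\theta$ is determined by the
numbers $\bbE[C*\theta]$, for $C$ bounded and predictable. If $\theta$ is the
compensator of $\vartheta$, and $u$ is predictable with $|u|*\theta_T<\infty$
a.s., then $u*\vartheta-u*\theta$ is a local martingale
\cite[I.3.10, II.1.8, II.1.28]{JS}.
\item A semimartingale remains one under an equivalent probability. A bounded
semimartingale is special: it is, in a unique way, the sum of a local martingale
and a predictable process of finite variation starting from $0$
\cite[III.3.13, I.4.22, I.4.24]{JS}.
\end{enumerate}
Recall also that a stochastic integral is unaffected by an equivalent change of
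probability, or by passing to a larger filtration in which it is still defined.

\subsection{The partially observed system}
Let $E$ be a Polish space and $Z$ a Lusin space. The signal is $X_t=\zeta_k$ for
$t\in[T_k,T_{k+1})$. Here $T_0=0$, the $\bbF$-stopping times $T_k$ increase
strictly while finite, and $\zeta_k$ is $E$-valued and $\cF_{T_k}$-measurable. Put
$m\coloneqq\sum_{k\ge1}\ind_{T_k<\infty}\,\delta_{(T_k,\zeta_k)}$. Let $n$ be an
$\bbF$-adapted counting measure on $(0,\infty)\times Z$ and $W$ an $\bbF$-Brownian
motion. The observation starts from $y_0\in\R$ and satisfies
\begin{equation}\label{eq:Y}
\dd Y_t=b_t\,\dd t+\sigma_t\,\dd W_t
+\sum_{a\in\{i,p\}}\Bigl(\int_E K^a_t(e)\,m^a(\dd t\,\dd e)
+\int_Z G^a_t(z)\,n^a(\dd t\,\dd z)\Bigr).
\end{equation}
The measure $m^p$ is the restriction of $m$ to the set $J^m$ of times charged by
its $\bbF$-compensator, and $m^i\coloneqq m-m^p$. We define $J^n$, $n^p$ and $n^i$
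in the same way. The coefficients are given by measurable functions:
\begin{gather*}
b_t=b(t,X_{t\wedge\cdot},Y_t),\qquad \sigma_t=\sigma(t,Y_t)>0,\\
K^a_t(e)=K^a(t,X_{t^-\wedge\cdot},Y_{t^-},e),\qquad
G^a_t(z)=G^a(t,X_{t^-\wedge\cdot},Y_{t^-},z).
\end{gather*}

\begin{assumption}\label{hp:model}\mbox{}
\begin{enumerate}[(i)]
\item Equation \eqref{eq:Y} has $Y$ as its unique solution
(see Section~\ref{sec:comments}).
\item No time carries an atom of both $m$ and $n$.
\item The $\bbF$-compensators of $m$ and $n$ are, respectively,
\begin{equation}\label{eq:comp}
\begin{gathered}
\lambda^m(t,X_{t^-\wedge\cdot})\,Q^m(t,X_{t^-\wedge\cdot};\dd e)\,\dd t
+R^m(t,X_{t^-\wedge\cdot};\dd e)\,\dd p^m_t,\\
\lambda^n(t,X_{t^-\wedge\cdot},Y_{t^-})\,Q^n(t,X_{t^-\wedge\cdot},Y_{t^-};\dd z)\,\dd t
+R^n(t,X_{t^-\wedge\cdot},Y_{t^-};\dd z)\,\dd p^n_t.
\end{gathered}
\end{equation}
Here $Q^m,R^m,Q^n,R^n$ are probability kernels, $\lambda^m,\lambda^n\ge0$ are
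bounded and measurable, and $p^m,p^n$ are $\bbY$-predictable counting processes
with $\bbE[p^m_t+p^n_t]<\infty$ for all $t$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{hp:nov}
The process $\beta_t\coloneqq b_t/\sigma_t$ satisfies
$\bbE\exp\bigl(\frac12\int_0^t\beta_s^2\,\dd s\bigr)<\infty$ for all $t$.
\end{assumption}

\subsection{Comments}\label{sec:comments}
These are Assumptions 2.1 and 5.2 of \cite{BCC}. We need the moment conditions of
\cite[Assumption~2.2]{BCC} only insofar as they make \eqref{eq:Y} meaningful.

By \eqref{eq:comp}, the number of atoms of $m$ and $n$ in $(0,T]$ is integrable,
and $J^m$, $J^n$ are the sets of jump times of $p^m$, $p^n$. The two summands in
each line of \eqref{eq:comp} are therefore the $\bbF$-compensators of $m^i,m^p$
and of $n^i,n^p$. The variable $p^m_T-m^p((0,T]\times E)$ is nonnegative with mean
zero, so $m$ has an atom at \emph{every} time of $J^m$. The same holds for $n$ and
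$J^n$. In particular $J^m$ and $J^n$ are disjoint. We put
\[
J\coloneqq J^m\cup J^n,\qquad p\coloneqq p^m+p^n .
\]

Let $m^Y\coloneqq\sum_{t:\,\Delta Y_t\ne0}\delta_{(t,\Delta Y_t)}$ and
$\widetilde W_t\coloneqq W_t+\int_0^t\beta_s\,\dd s$. Then \eqref{eq:Y} reads
\begin{equation}\label{eq:Y2}
\dd Y_t=\sigma(t,Y_t)\,\dd\widetilde W_t+\int_\R y\,m^Y(\dd t\,\dd y).
\end{equation}
Let $\bbG$ be the completed right-continuous filtration generated by
$\widetilde W$ and $m^Y$. Removing the jumps in \eqref{eq:Y2} and dividing by
$\sigma$ shows that $\bbG\subset\bbY$. We understand Assumption~\ref{hp:model}(i)
in the strong sense in which it is used in \cite[Appendix~B]{BCC}: the solution is
adapted to the driving terms of \eqref{eq:Y2}. Thus $\bbG=\bbY$. This holds, for
instance, if $\sigma$ is locally Lipschitz in $y$ uniformly in $t$, whatever the
other coefficients are. Weaker notions of uniqueness are treated neither there
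nor here.

\section{The filter}\label{sec:filter}

\subsection{The history process}
As in \cite{BCC}, let $\bfX_t\coloneqq(\zeta_0,T_1,\zeta_1,\dots,T_k,\zeta_k)$ for
$t\in[T_k,T_{k+1})$. This is a step process in the Polish space
$H\coloneqq\bigsqcup_{k\ge0}E\times((0,\infty)\times E)^k$. (The infinite histories
allowed in \cite{BCC} are never visited.) We write $h^{t,e}$ for the history $h$
with $(t,e)$ appended.

For $h=(e_0,t_1,\dots,e_k)$ and $t_0=0$, let $S(h)$ be the path whose value at $t$
is $e_j$, where $j$ is the largest index with $t_j\le t$. The map
$S\colon H\to\cD_E$ is Borel, because each of its evaluations is, and
\[
X_{t\wedge\cdot}=S(\bfX_t),\qquad X_{t^-\wedge\cdot}=S(\bfX_{t^-}).
\]
Composing with $S$, we regard all coefficients as functions of the history and
keep their names.

The filter is the c\`adl\`ag process $\Pi$ of probability measures on $H$ such
that $\Pi(f)$ is the optional projection of $f(\bfX)$ for every bounded Borel $f$
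\cite[Chapter~2]{BC}. If $\xi$ is bounded and c\`adl\`ag, so is its optional
projection \cite[VI.47]{DM}. Evaluating along a sequence that announces a
predictable time shows that the left limit of this projection is the predictable
projection of $\xi_-$. We apply this to $f(\bfX)$ with $f$ continuous and use the
monotone class theorem. It follows that, for every bounded predictable field
$\Phi$ on $H$,
\begin{equation}\label{eq:proj}
\Pi_{t^-}(\Phi_t)\ \text{ is the predictable projection of }\ \Phi_t(\bfX_{t^-}).
\end{equation}
The process $f(\bfX)$ is c\`adl\`ag for every bounded Borel $f$. Hence $\Pi(f)$ is
always c\`adl\`ag, with left limit $\Pi_{t^-}(f)$.

\subsection{The innovation}
Put
\[
\hat\beta_t\coloneqq\frac{\Pi_t(b(t,\cdot,Y_t))}{\sigma_t},\qquad
I_t\coloneqq\widetilde W_t-\int_0^t\hat\beta_s\,\dd s
=W_t+\int_0^t(\beta_s-\hat\beta_s)\,\dd s .
\]
Assumption~\ref{hp:nov} gives $\bbE\int_0^T\beta_s^2\,\dd s<\infty$. So
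$\hat\beta_t=\bbE[\beta_t\mid\cY_t]$ is defined $\dd\bbP\otimes\dd t$-a.e.\ and
satisfies the same bound. The first expression for $I$ shows that it is adapted.
The second gives $\bbE[I_t-I_s\mid\cY_s]=0$ and $[I,I]_t=t$. By L\'evy's theorem,
$I$ is a $\bbY$-Brownian motion.

Let $\hat\mu^Y$ be the $\bbY$-compensator of $m^Y$. The last hypothesis is
\cite[Assumption~5.4]{BCC}.

\begin{assumption}\label{hp:rep}
Under the probability $\widetilde\bbP\sim\bbP$ with density
$\mathcal E(-\int\hat\beta\,\dd I)_T$, every $\bbG$-local martingale on $[0,T]$
that starts from $0$ equals $\int g\,\dd\widetilde W+u*(m^Y-\hat\mu^Y)$ for some
predictable $g$ and $u$ with $\int_0^Tg_s^2\,\dd s+|u|*\hat\mu^Y_T<\infty$ a.s.
\end{assumption}

\section{The filtering equation}\label{sec:eq}

\subsection{\texorpdfstring{The equation for $\Pi$}{The equation for Pi}}
We record the jumps of $Y$ together with all the times of $J$:
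\[
\bar m\coloneqq\sum_{t:\ \Delta Y_t\ne0\text{ or }t\in J}\delta_{(t,\Delta Y_t)}.
\]
Fix a bounded Borel function $f\colon H\to\R$. In the next two displays the
coefficients are evaluated at $(t,h,Y_{t^-})$. For Borel $B\subset\R$ define
\begin{align*}
\kappa^i_f(\dd t\times B)&\coloneqq\int_H\Bigl[
\lambda^m\!\int_E f(h^{t,e})\,\ind_{B\setminus\{0\}}(K^i(e))\,Q^m(\dd e)\\
&\hspace{4em}+\lambda^n\!\int_Z f(h)\,\ind_{B\setminus\{0\}}(G^i(z))\,Q^n(\dd z)
\Bigr]\Pi_{t^-}(\dd h)\,\dd t,\\
\kappa^m_f(\dd t\times B)&\coloneqq\int_H\int_E
f(h^{t,e})\,\ind_B(K^p(e))\,R^m(\dd e)\,\Pi_{t^-}(\dd h)\,\dd p^m_t,\\
\kappa^n_f(\dd t\times B)&\coloneqq\int_H\int_Z
f(h)\,\ind_B(G^p(z))\,R^n(\dd z)\,\Pi_{t^-}(\dd h)\,\dd p^n_t .
\end{align*}
The mark $0$ is allowed in the last two measures. Define also
\[
\cL_tf(h)\coloneqq\lambda^m\!\int_E[f(h^{t,e})-f(h)]\,Q^m(\dd e),\qquad
\cA_tf(h)\coloneqq\int_E[f(h^{t,e})-f(h)]\,R^m(\dd e),
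\]
and the predictable process of integrable variation
\[
A_t\coloneqq\int_0^t\Pi_{s^-}(\cL_sf)\,\dd s+\int_0^t\Pi_{s^-}(\cA_sf)\,\dd p^m_s .
\]
Let $\kappa_f\coloneqq\kappa^i_f+\kappa^m_f+\kappa^n_f$, and drop the subscript
when $f=1$. Since $R^m$ and $R^n$ are probability kernels,
\begin{equation}\label{eq:mass}
\kappa(\{t\}\times\R)=\bar m(\{t\}\times\R)=1\quad(t\in J),\qquad
\kappa(\{t\}\times\R)=0\quad(t\notin J).
\end{equation}
We have $|\kappa_f|\le\|f\|\,\kappa$. The Radon--Nikodym theorem on the predictable
$\sigma$-algebra thus gives a bounded predictable field $V$ with
$\bbE[C*\kappa_f]=\bbE[(CV)*\kappa]$ for all bounded predictable $C$. By (F2),
$\kappa_f=V\kappa$ a.s., and we write $V=\dd\kappa_f/\dd\kappa$.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{hp:model}, \ref{hp:nov} and~\ref{hp:rep} hold. For every
bounded Borel $f\colon H\to\R$, almost surely for all $t\in[0,T]$,
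\begin{equation}\label{eq:main}
\begin{aligned}
\Pi_t(f)=\Pi_0(f)&+\int_0^t\Pi_{s^-}(\cL_sf)\,\dd s
+\int_0^t\Pi_{s^-}(\cA_sf)\,\dd p^m_s\\
&+\int_0^t\gamma_s\,\dd I_s+\int_0^t\!\int_\R U_s(y)\,(\bar m-\kappa)(\dd s\,\dd y),
\end{aligned}
\end{equation}
where
\[
\gamma_t=\frac{\Pi_t\bigl(f\,b(t,\cdot,Y_t)\bigr)
-\Pi_t(f)\,\Pi_t\bigl(b(t,\cdot,Y_t)\bigr)}{\sigma(t,Y_t)},\qquad
U_t(y)=\frac{\dd\kappa_f}{\dd\kappa}(t,y)-\Pi_{t^-}(f).
\]
\end{theorem}

From now on $F\coloneqq f(\bfX)$ and $\hat F\coloneqq\Pi(f)$. The jump
coefficients of the model enter the proof through the following lemma.

\begin{lemma}\label{lem:mean}
For every bounded predictable process $c$ and every bounded predictable field $C$,
\[
\textup{(a)}\quad\bbE\int_0^Tc_s\,\dd F_s=\bbE\int_0^Tc_s\,\dd A_s,
\qquad\qquad
\textup{(b)}\quad\bbE[(CF)*\bar m]=\bbE[C*\kappa_f].
\]
In particular $\kappa$ is the compensator of $\bar m$, and $\hat\mu^Y$ is the
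restriction of $\kappa$ to $\{y\ne0\}$.
\end{lemma}

\begin{proof}
At an atom $(t,e)$ of $m$ we have $\bfX_t=\bfX_{t^-}^{t,e}$, and at an atom of $n$
we have $\bfX_t=\bfX_{t^-}$. Each atom of $\bar m$ comes from exactly one of these.
Hence, with integrals over $(0,T]\times E$ or $(0,T]\times Z$,
\begin{align*}
\int_0^Tc_t\,\dd F_t&=\int c_t\,[f(\bfX_{t^-}^{t,e})-f(\bfX_{t^-})]\,\dd m,\\
(CF)*\bar m_T&=\int f(\bfX_{t^-}^{t,e})
\bigl[C_t(K^i_t(e))\,\ind_{K^i_t(e)\ne0}\,\dd m^i+C_t(K^p_t(e))\,\dd m^p\bigr]\\
&\quad+\int f(\bfX_{t^-})
\bigl[C_t(G^i_t(z))\,\ind_{G^i_t(z)\ne0}\,\dd n^i+C_t(G^p_t(z))\,\dd n^p\bigr].
\end{align*}
The integrands are bounded and $\bbF$-predictable, so under the expectation we may
replace each measure by its $\bbF$-compensator from \eqref{eq:comp}. Every
resulting term has the form $\bbE\int_0^T\Phi_t(\bfX_{t^-})\,\dd\Lambda_t$, where
$\Phi$ is a bounded $\bbY$-predictable field and $\Lambda_t$ is $t$, $p^m_t$ or
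$p^n_t$. By (F1) and \eqref{eq:proj}, it equals
$\bbE\int_0^T\Pi_{t^-}(\Phi_t)\,\dd\Lambda_t$. These are exactly the terms on the
right of (a) and (b). The last assertion is (b) with $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first represent $\hat F$ with unknown integrands, and then identify them.

\medskip\noindent\textbf{Step 1. (Form of the equation).}
Let $M\coloneqq\hat F-\hat F_0-A$. Lemma~\ref{lem:mean}(a), with
$c=\ind_\Gamma\ind_{(s,t]}$ and $\Gamma\in\cY_s$, shows that $M$ is a martingale.
Thus $\hat F$ is a bounded semimartingale, and by (F3) it is special under
$\widetilde\bbP$ as well. Apply Assumption~\ref{hp:rep} to its
$\widetilde\bbP$-local martingale part and substitute
$\dd\widetilde W=\dd I+\hat\beta\,\dd t$. This gives
\begin{equation}\label{eq:form}
\hat F_t=\hat F_0+A'_t+\int_0^tg_s\,\dd I_s+u*(m^Y-\hat\mu^Y)_t,
\end{equation}
with $A'$ predictable and of finite variation. Both integrals are $\bbP$-local
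martingales, so $A'=A$ by uniqueness in (F3). We set $u_t(0)\coloneqq0$; the last
term of \eqref{eq:form} is then $u*(\bar m-\kappa)_t$.

\medskip\noindent\textbf{Step 2. (The jump coefficient).}
The process $r_t\coloneqq\Delta A_t-\int_\R u_t(y)\,\kappa(\{t\}\times\dd y)$ is
predictable and vanishes outside $J$. By \eqref{eq:mass},
\begin{equation}\label{eq:r}
r*(\bar m-\kappa)=0 .
\end{equation}
Taking jumps in \eqref{eq:form}, we see that at every atom $(t,y)$ of $\bar m$
\[
\hat F_t=v_t(y),\qquad\text{where}\quad v_t(y)\coloneqq\hat F_{t^-}+u_t(y)+r_t .
\]
The field $v$ is predictable. For bounded predictable $C$,
\[
\bbE[(Cv)*\bar m]=\bbE[(C\hat F)*\bar m]=\bbE[(CF)*\bar m]
=\bbE[(CV)*\kappa]=\bbE[(CV)*\bar m].
\]
The second equality is (F1) for the adapted process $C*\bar m$, and the last two
come from Lemma~\ref{lem:mean}. Choosing $C=\sgn(v-V)$ gives
$\bbE[|v-V|*\bar m]=0$, and hence $\bbE[|v-V|*\kappa]=0$. So $u+r=U$ almost
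everywhere for both $\bar m$ and $\kappa$. By \eqref{eq:r},
$u*(\bar m-\kappa)=U*(\bar m-\kappa)$.

\medskip\noindent\textbf{Step 3. (The diffusion coefficient).}
Let $c\coloneqq\sgn(\gamma-g)$ and $N\coloneqq\int c\,\dd I$. For $k\ge1$ let
\[
\tau\coloneqq T\wedge\inf\Bigl\{t:\ |N_t|+\int_0^t|g_s|\,\dd s\ge k\Bigr\}.
\]
By \eqref{eq:form}, the error $\varepsilon\coloneqq F-\hat F$ is the sum of
$-\int g\,\dd I$ and a process of finite variation. Integration by parts in
$\bbF$, where $\dd I=\dd W+(\beta-\hat\beta)\,\dd t$, gives
\[
\varepsilon_\tau N_\tau=\int_0^\tau N_s\,\dd(F-A)_s-\int_0^\tau N_s\,\dd M_s
+\int_0^\tau\varepsilon_sc_s\,\dd W_s
+\int_0^\tau c_s\bigl[\varepsilon_s(\beta_s-\hat\beta_s)-g_s\bigr]\dd s .
\]
The left side has mean zero, because $\bbE[\varepsilon_\tau\mid\cY_\tau]=0$. The
first three integrals have bounded integrands and mean zero too. For the first
this is Lemma~\ref{lem:mean}(a). The second is a $\bbY$-martingale, since
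$\sup_{t\le T}|M_t|$ is integrable, and the third is an $\bbF$-martingale. Finally,
$\bbE[\varepsilon_s(\beta_s-\hat\beta_s)\mid\cY_s]=\gamma_s$ for a.e.\ $s$. Therefore
\[
0=\bbE\int_0^\tau c_s(\gamma_s-g_s)\,\dd s=\bbE\int_0^\tau|\gamma_s-g_s|\,\dd s .
\]
Letting $k\to\infty$ gives $g=\gamma$, $\dd\bbP\otimes\dd t$-a.e. So
\eqref{eq:form} is \eqref{eq:main}.
\end{proof}

\subsection{Comparison with the published equation}
The measures introduced in \cite[Section~6.1]{BCC} are, by their definitions, the
restrictions of ours to nonzero marks. In the notation used there, on $\{y\ne0\}$,
\[
\kappa^i_f=\eta^i_f+\rho^i_f,\qquad
\kappa^m_f=\eta^{p,m}_f+\rho^{p,m}_f,\qquad
\kappa^n_f=\eta^{p,n}_f ,
\]
and $\kappa^i,\kappa^m,\kappa^n$ are $\eta^i,\eta^{p,m},\eta^{p,n}$. The splitting
into $\eta$ and $\rho$ corresponds to writing
$f(h^{t,e})=f(h)+[f(h^{t,e})-f(h)]$. The three measures are carried by the
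disjoint sets of times $J^c$, $J^m$ and $J^n$. On these sets $U+\Pi_{-}(f)$ is
therefore equal, $\hat\mu^Y$-a.e., to
\[
\frac{\dd\eta^i_f}{\dd\eta^i}+\frac{\dd\rho^i_f}{\dd\eta^i},\qquad
\frac{\dd\eta^{p,m}_f}{\dd\eta^{p,m}}+\frac{\dd\rho^{p,m}_f}{\dd\eta^{p,m}},\qquad
\frac{\dd\eta^{p,n}_f}{\dd\eta^{p,n}},
\]
respectively. Thus $\gamma$, and $U$ on nonzero marks, are the coefficients of
\cite[Theorem~6.1]{BCC}. That theorem asserts the next equation with $D=0$.

\begin{corollary}\label{cor:BCC}
Let $a_t\coloneqq\hat\mu^Y(\{t\}\times\R)$. Under the hypotheses of
Theorem~\ref{th:main},
\begin{equation}\label{eq:BCC}
\Pi_t(f)=\Pi_0(f)+A_t+\int_0^t\gamma_s\,\dd I_s+U*(m^Y-\hat\mu^Y)_t+D_t,
\end{equation}
where $D_t\coloneqq\int_0^tU_s(0)\,(a_s-\ind_{\Delta Y_s\ne0})\,\dd p_s$. The
process $D$ vanishes on $[0,T]$ if and only if
\begin{equation}\label{eq:iff}
a_t(1-a_t)\,U_t(0)=0,\qquad\dd\bbP\otimes\dd p\text{-a.e.\ on }\Omega\times(0,T].
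\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:mass}, $\bar m(\dd t\times\{0\})=\ind_{\Delta Y_t=0}\,\dd p_t$ and
$\kappa(\dd t\times\{0\})=(1-a_t)\,\dd p_t$. So $D$ is the contribution of the mark
$0$ to \eqref{eq:main}. It is the sum of its jumps. Since $\kappa$ compensates
$\bar m$,
\[
\bbE\sum_{t\le T}(\Delta D_t)^2
=\bbE\bigl[\bigl(\ind_J\,U(0)^2(a-\ind_{y\ne0})^2\bigr)*\kappa\bigr]
=\bbE\int_0^TU_t(0)^2\,a_t(1-a_t)\,\dd p_t. \qedhere
\]
\end{proof}

\begin{remark}
Condition \eqref{eq:iff} holds for all $f$ when $a$ takes only the values $0$ and
$1$. This is so if each of $K^p$ and $G^p$ is either identically zero or nowhere
zero, as in the examples of \cite{BCC}. In \cite[Appendix~B]{BCC} the property
$a_t\in\{0,1\}$ is asserted for the general model, and that is where $D$ is lost.
\end{remark}

\begin{remark}
One can also keep the integrator $m^Y-\hat\mu^Y$ and correct the integrand. By
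\eqref{eq:mass}, subtracting $\ind_J(t)U_t(0)$ from $U_t(y)$ does not affect
\eqref{eq:main}. So \eqref{eq:BCC} always holds without $D$ if $U_t(y)$ is replaced
by $U_t(y)-\ind_J(t)U_t(0)$. On $J$ the definitions give
\[
(1-a_t)\,U_t(0)=\Delta A_t-\int_\R U_t(y)\,\hat\mu^Y(\{t\}\times\dd y),
\]
which recovers the classical correction with denominator $1-a_t$.
\end{remark}

\subsection{\texorpdfstring{The equation for $\pi$}{The equation for pi}}
Let $\pi_t$ be the conditional law of $X_{t\wedge\cdot}$ given $\cY_t$. For
$x\in\cD_E$ put $x^{t,e}\coloneqq x\,\ind_{[0,t)}+e\,\ind_{[t,\infty)}$. The next
statement corresponds to \cite[Corollary~6.4]{BCC}.

\begin{corollary}
Theorem~\ref{th:main} and Corollary~\ref{cor:BCC} remain true when $H$, $\Pi$ and
$h^{t,e}$ are replaced throughout by $\cD_E$, $\pi$ and $x^{t,e}$.
\end{corollary}

\begin{proof}
For bounded Borel $\varphi\colon\cD_E\to\R$ take $f=\varphi\circ S$. The measures
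$\pi_t$ and $\pi_{t^-}$ are the images of $\Pi_t$ and $\Pi_{t^-}$ under $S$, the
coefficients depend on $h$ only through $S(h)$, and $S(h^{t,e})=S(h)^{t,e}$.
\end{proof}

\section{An example}\label{sec:ex}
We check that the hypotheses do not force $D$ to vanish.

\begin{example}[A scheduled jump that may be zero]\label{ex:counter}
Let $\zeta_0$ be uniform on $E=\{0,1\}$ and independent of $W$, and let $\bbF$ be
the usual filtration generated by $\zeta_0$ and $W$. Take $X_t\equiv\zeta_0$, so
that $m$, $\lambda^m$ and $p^m$ vanish. Let $Z=\{z_0\}$ and $n=\delta_{(1,z_0)}$,
so that $\lambda^n=0$ and $p^n_t=\ind_{t\ge1}$. Choose $\sigma=1$ and
$G^p(t,x,y,z)=x(0)$, and let the other coefficients of \eqref{eq:Y} be zero. Then
\[
Y_t=y_0+W_t+\zeta_0\ind_{t\ge1},\qquad
m^Y=\zeta_0\,\delta_{(1,1)},\qquad \hat\mu^Y=\tfrac12\,\delta_{(1,1)}.
\]

Assumptions~\ref{hp:model} and~\ref{hp:nov} and the moment conditions of
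\cite{BCC} clearly hold, and $\widetilde\bbP=\bbP$. The completed filtration
generated by $W$ and $m^Y$ is that of $W$, enlarged by $\zeta_0$ from time $1$ on.
It is right-continuous. Its local martingales are Brownian integrals before and
after time $1$. Their jump at time $1$ is conditionally centred, so it equals
$\xi\,(\zeta_0-\frac12)$ with $\xi$ measurable with respect to $\cY_{1^-}$. Thus
Assumption~\ref{hp:rep} holds too.

Let $f(h)=e_0$. Then $\Pi_t(f)=\frac12$ for $t<1$, and $\Pi_1(f)=\zeta_0$ because
$\zeta_0=\Delta Y_1$. We have $A=0$, $\gamma=0$ and $U_1(1)=\frac12$. At $t=1$ the
right side of the equation of \cite[Theorem~6.1]{BCC} is therefore
\[
\tfrac12+\tfrac12\bigl(\zeta_0-\tfrac12\bigr)\in\bigl\{\tfrac14,\tfrac34\bigr\},
\]
which never equals $\zeta_0$. Here $a_1=\frac12$ and $U_1(0)=-\frac12$, so
$D_1=\frac12(\zeta_0-\frac12)$, and \eqref{eq:BCC} gives the correct value.
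\end{example}

\appendix
\section{Removing the representation hypothesis}
Representation theorems for progressively enlarged filtrations have a large
literature; see, e.g., Jeanblanc and Song \cite{JeS} and Di Tella \cite{DT}. What
we need follows quickly from two classical theorems, due to Jacod and to Jacod
and Yor.
\begin{enumerate}[(J1)]
\item Let $\bbK$ be the right-continuous filtration generated by a marked point
process and an initial $\sigma$-algebra $\cK_0$. Two probabilities that agree on
$\cK_0$ and give the point process the same $\bbK$-compensator agree on
$\bigvee_t\cK_t$ \cite[Theorem~III.1.26]{JS}.
\item Suppose that no other probability equivalent to $\bbQ$ on the terminal
$\sigma$-algebra gives a certain semimartingale the same characteristics. Then
every $\bbQ$-local martingale starting from $0$ is a sum of stochastic integrals
with respect to the continuous martingale part and the compensated jump measure
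of that semimartingale \cite[Theorem~III.4.29]{JS}.
\end{enumerate}

\begin{proposition}
Theorem~\ref{th:main} and its corollaries hold without Assumption~\ref{hp:rep}.
\end{proposition}

\begin{proof}
The assumption served only to obtain \eqref{eq:form}. We work on $[0,T')$, for
some $T'>T$, with terminal $\sigma$-algebra $\cY_{T'-}$. By
Assumption~\ref{hp:nov} and Girsanov's theorem, the density
$\mathcal E(-\int\beta\,\dd W)_{T'}$ defines a probability $\bbQ\sim\bbP$ under
which $\widetilde W$ is a Brownian motion for $\bbF$, hence for $\bbY$. Let
$\theta$ be the $(\bbY,\bbQ)$-compensator of $m^Y$.

We verify the hypothesis of (J2) for $\widetilde W+y*m^Y$. Let $\bbQ'\sim\bbQ$
give this process the same characteristics. Under $\bbQ'$, $\widetilde W$ is then
a $\bbY$-Brownian motion and $\theta$ compensates $m^Y$. Let $\bbK$ be generated
by $m^Y$ and by the completion $\cK_0$ of $\sigma(\widetilde W_s,\ s<T')$. It
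contains $\bbG=\bbY$.

For bounded $\cK_0$-measurable $\xi$, the process
$\xi_t\coloneqq\bbE^{\bbQ'}[\xi\mid\cY_t]$ is a martingale of the filtration of
$\widetilde W$, since the increments of $\widetilde W$ after $t$ are independent
of $\cY_t$. It is therefore continuous, and so it is both the optional and the
predictable projection of the constant process $\xi$. Let $C$ be a bounded
$\bbY$-predictable field that vanishes after the $k$-th jump of $Y$, for some $k$.
By (F1),
\[
\bbE^{\bbQ'}[\xi\,(C*m^Y_{T'-})]=\bbE^{\bbQ'}[(\xi_\cdot C)*m^Y_{T'-}]
=\bbE^{\bbQ'}[(\xi_\cdot C)*\theta_{T'-}]=\bbE^{\bbQ'}[\xi\,(C*\theta_{T'-})].
\]
The fields $\xi C$ generate the $\bbK$-predictable $\sigma$-algebra. Hence
$\theta$ is the $\bbK$-compensator of $m^Y$ under $\bbQ'$, and likewise under
$\bbQ$. The two probabilities agree on $\cK_0$, so (J1) gives $\bbQ'=\bbQ$ on
$\cY_{T'-}$.

By (F3), $\hat F$ is special under $\bbQ$. By (J2), its local martingale part is
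$\int g\,\dd\widetilde W+M^d$, where $M^d$ is the stochastic integral of a
predictable field $u$ with respect to $m^Y-\theta$. The process $u*m^Y$ is a finite
sum. The semimartingale $M^d-u*m^Y$ has the predictable jump process
$-\int u_t(y)\,\theta(\{t\}\times\dd y)$, so it is predictable. As it has no
continuous martingale part, it has finite variation. Therefore
\[
\hat F=\hat F_0+\Lambda+\int g\,\dd I+u*m^Y,
\]
with $\Lambda$ predictable and of finite variation. At the atoms of $m^Y$ we have
$|u_t(y)|\le2\|f\|+|\Delta\Lambda_t|$. Setting $u=0$ wherever this bound fails
leaves $u*m^Y$ unchanged and ensures that $|u|*\hat\mu^Y_T<\infty$ a.s. This is
\eqref{eq:form} with $A'=\Lambda+u*\hat\mu^Y$.
\end{proof}

\end{document}
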